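\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\lamin}{\lambda_{\min}^+}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\begin{document}
\title{A short proof of the spinorial Aubin inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed spin manifold of dimension $n\geq 2$, the infimum of the first
positive Dirac eigenvalue over the unit volume metrics of a conformal class is
at most $(n/2)\Vol(\mS^n)^{1/n}$. We give a short proof of this theorem of
Ammann, Grosjean, Humbert and Morel. An identity in the Clifford algebra turns a
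spinor field supported near a point into an approximate eigenspinor for an
explicit conformal metric. The argument is the same in all dimensions and does
not depend on the kernel of the Dirac operator. It needs no variational
characterization of the infimum, no trivialization of the spinor bundle, no
curvature expansion and no logarithmic cut-off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g,\sigma)$ is a compact Riemannian spin manifold without
boundary, of dimension $n\geq 2$. Denote by $[g]$ the set of smooth metrics
conformal to $g$, and by $\lambda_1^+(\tilde g)$ the least positive eigenvalue
of the Dirac operator $D_{\tilde g}$ of $\tilde g\in[g]$. We are concerned with
the invariant
$$\lamin(M,g,\sigma)=\inf_{\tilde g\in[g]}\lambda_1^+(\tilde g)\,
  \Vol(M,\tilde g)^{1/n},$$
whose study goes back to \cite{hijazi:86,lott:86,baer:92}. Write $\mS^n$ for the
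round unit sphere and $\omega_n$ for its volume. Our purpose is a new proof of
the following result of Ammann, Grosjean, Humbert and Morel.

\begin{thm}[{\cite[Theorem 1.1]{aghm}}]\label{main}
Every compact spin manifold $(M,g,\sigma)$ of dimension $n\geq 2$ satisfies
$$\lamin(M,g,\sigma)\leq\lamin(\mS^n)=\frac n2\,\omega_n^{1/n}.$$
\end{thm}

The idea is as follows. Let $r$ be the distance to a point $p$, let
$X=\frac12\nabla r^2$, and let $\chi$ be any spinor field supported near $p$
with $\chi(p)\neq0$. Near $p$ we consider the spinor field and the metric
$$\frac{(\ep-X)\cdot\chi}{(\ep^2+r^2)^{n/2}}
  \qquad\text{and}\qquad
  \Big(\frac{2\ep}{\ep^2+r^2}+\delta\Big)^2g .$$
The Leibniz rule, applied on $M$ itself, shows that for fixed $\delta>0$ and
$\ep\to0$ the former gives an approximate eigenspinor of the latter, with
eigenvalue $n/2$. For small $\delta$ the volume is close to $\omega_n$, and the
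upper bound follows. As in \cite{aghm}, the value of $\lamin(\mS^n)$ is taken
from earlier work, namely from the lower bounds of Hijazi and B\"ar. These play
no role in the proof of the upper bound.

Several proofs are available. Ammann \cite[Theorems 3.1 and 3.2]{ammann:03}
obtained the inequality by blowing up a sphere within the conformal class,
provided that $n\geq3$ or $\ker D_g=\{0\}$. The proof in \cite{aghm} rests on a
Taylor expansion of the Dirac operator if $n\geq 3$, and on a separate argument
with a logarithmic cut-off and continuous metrics if $n=2$. The simplest earlier
proof known to us is that of Gro\ss e \cite{grosse:06}; see
\cite[Section 2]{grosse:12} for the general form of her result, and the remark
ending \cite[Section 6]{aghm} for a close variant. This approach has three
steps. One expresses $\lamin$ as the infimum of
$\|D\psi\|^2_{L^{2n/(n+1)}}/\int\langle D\psi,\psi\rangle$. By a cut-off
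argument one finds almost optimal spinors supported in a Euclidean ball. One
then moves them to $M$ by the identification of Bourguignon and Gauduchon
\cite{bg:92} and compares the two Dirac operators. None of these steps occurs
below. The cut-off and the curvature are both absorbed in two spinor fields that
do not depend on $\ep$, and all we need to know about them is that one of them
vanishes at~$p$. (Finer expansions remain relevant to the strict inequality, see
\cite{sire.xu}. For higher eigenvalues on locally conformally flat manifolds,
see \cite{martynyuk}.)

Some of our ingredients are borrowed. On $\mR^n$ and for constant $\chi$, the
spinor field above is the stereographic image of a Killing spinor, which is also
the starting point of \cite{aghm}. Our metrics are variants of the spherical
blow-ups in \cite{ammann:03} and \cite[Section 7]{aghm}. Locating an eigenvalue
by an approximate eigenvector is Weyl's classical criterion. What we add is the
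intrinsic computation in Proposition~\ref{prop.test}, and the observation that
the additive constant $\delta$ makes its crude error bound sufficient in every
dimension.

Section~\ref{sec.criterion} states Weyl's criterion for a conformal metric. The
test spinor is introduced in Section~\ref{sec.test}, and Section~\ref{sec.proof}
combines the two.

\section{A criterion for eigenvalues in a conformal class}\label{sec.criterion}

Unless indicated otherwise, norms, gradients and the operator $D=D_g$ refer to
$g$. We use the following textbook facts \cite{lm:89}. Clifford multiplication
by a vector $Y$ is skew-adjoint, is compatible with the connections, and
satisfies $Y\cdot Y\cdot\psi=-|Y|^2\psi$. In an orthonormal frame
$D=\sum_ie_i\cdot\nabla_{e_i}$, so that $D(w\psi)=\nabla w\cdot\psi+wD\psi$ for
smooth functions $w$. The operator $D$ is formally self-adjoint, its spectrum is
discrete, and $L^2$ has an orthonormal basis of smooth eigenspinors.

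We also use conformal covariance \cite{hitchin:74,hijazi:86}: if $f>0$ is smooth
and $\tilde g=f^2g$, there is a fiberwise isometry $\psi\mapsto\widetilde\psi$
from the spinor bundle of $g$ to that of $\tilde g$ such that
\begin{equation}\label{eq.cov}
D_{\tilde g}\big(f^{-\frac{n-1}2}\widetilde\psi\,\big)
  =f^{-\frac{n+1}2}\,\widetilde{D\psi}.
\end{equation}

\begin{lem}\label{lem.weyl}
For every smooth function $f>0$, every smooth spinor field $\psi$ and every
$\lambda\in\mR$,
$$\dist\big(\lambda,\Spec D_{f^2g}\big)^2\int_Mf\,|\psi|^2\,dv_g
  \leq\int_Mf^{-1}\,|D\psi-\lambda f\psi|^2\,dv_g .$$
\end{lem}

\begin{proof}
Put $\tilde g=f^2g$ and $\Phi=f^{-\frac{n-1}2}\widetilde\psi$. Expanding $\Phi$
in eigenspinors of $D_{\tilde g}$ gives
$$\dist(\lambda,\Spec D_{\tilde g})^2\int_M|\Phi|^2\,dv_{\tilde g}
  \leq\int_M|D_{\tilde g}\Phi-\lambda\Phi|^2\,dv_{\tilde g}.$$
Now insert \eqref{eq.cov} and $dv_{\tilde g}=f^n\,dv_g$.
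\end{proof}

\section{The test spinor}\label{sec.test}

Fix $p\in M$ and an open geodesic ball $B$ centered at $p$, of radius less than
the injectivity radius. On $B$ let $r=d_g(p,\cdot)$ and $X=\frac12\nabla r^2$.
In normal coordinates $r=|x|$ and, by the Gauss lemma, $X=\sum_ix^i\partial_i$.
We have
\begin{equation}\label{eq.X}
|X|=r\quad\text{on }B,\qquad\qquad\nabla_vX=v\quad\text{for }v\in T_pM.
\end{equation}
Choose a smooth spinor field $\chi$ with compact support in $B$ such that
$|\chi|\leq1$ and $|\chi(p)|=1$. Choose also a smooth function
$\eta:M\to[0,1]$ with compact support in $B$ such that $\eta=1$ on $\supp\chi$.
These choices are made once and for all. For $\ep>0$ we put $u=\ep^2+r^2$ and
$$h_\ep=\frac{2\ep}{u}\,\eta,\qquad\qquad
  \psi_\ep=(2\ep)^{\frac{n-1}2}\,u^{-\frac n2}\,(\ep-X)\cdot\chi .$$
Extended by zero, $h_\ep$ and $\psi_\ep$ are smooth on $M$.

\begin{prop}\label{prop.test}
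There is a constant $C$, independent of $\ep$, such that on $M$
$$|\psi_\ep|=h_\ep^{\frac{n-1}2}\,|\chi|\qquad\text{and}\qquad
  \Big|D\psi_\ep-\frac n2\,h_\ep\psi_\ep\Big|\leq C\,h_\ep^{\frac{n-1}2}.$$
\end{prop}

\begin{proof}
Both claims are trivial outside $\supp\chi$, so we work at points of
$\supp\chi$, where $h_\ep=2\ep/u$. Multiplication by $X$ is skew-adjoint, hence
$|(\ep-X)\cdot\chi|^2=u\,|\chi|^2$. This is the first claim.

For the second, we have $\nabla u^{-n/2}=-n\,u^{-n/2-1}X$ and, in the Clifford
algebra,
$$-X\cdot(\ep-X)=-\ep X-r^2=\ep(\ep-X)-u .$$
The Leibniz rule therefore gives the exact formula
\begin{equation}\label{eq.key}
D\psi_\ep=\frac{n\ep}{u}\,\psi_\ep
  +(2\ep)^{\frac{n-1}2}\,u^{-\frac n2}\,(\ep D\chi-\xi),
\qquad\text{where}\quad\xi=D(X\cdot\chi)+n\chi .
\end{equation}
The spinor fields $D\chi$ and $\xi$ are smooth, compactly supported and
independent of $\ep$. At the point $p$, \eqref{eq.X} yields
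$D(X\cdot\chi)=\sum_ie_i\cdot e_i\cdot\chi=-n\chi$. Thus $\xi(p)=0$, and so
$|\xi|\leq r\max|\nabla\xi|$. As $\ep\leq\sqrt u$ and $r\leq\sqrt u$, we obtain
$|\ep D\chi-\xi|\leq C\sqrt u$ with $C=\max|D\chi|+\max|\nabla\xi|$. The second
claim now follows from \eqref{eq.key}.
\end{proof}

\begin{lem}\label{lem.int}
Let $w$ be a continuous function on $M$. As $\ep\to0$,
$$\int_Mw\,h_\ep^n\,dv_g\to\omega_n\,w(p)\qquad\text{and}\qquad
  \int_Mh_\ep^{n-1}\,dv_g\to0 .$$
\end{lem}

\begin{proof}
Both limits follow from dominated convergence. In normal coordinates, the
substitution $x=\ep y$ turns the first integral into
$$\int_{\mR^n}F(\ep y)\Big(\frac2{1+|y|^2}\Big)^n\,dy,
  \qquad F=w\,\eta^n\sqrt{\det g_{ij}} .$$
Here $F$, extended by zero, is bounded and continuous with $F(0)=w(p)$, and
$\big(2/(1+|y|^2)\big)^ndy$ is the volume element of $\mS^n$ in stereographic
coordinates. In the second integral, the integrand tends to $0$ on
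$M\setminus\{p\}$ and vanishes outside $B$. Since $2\ep r\leq u$, it is bounded
on $B$ by the integrable function $r^{1-n}$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec.proof}

\subsection{The upper bound}
Fix $\delta>0$ and define smooth metrics $g_\ep\in[g]$ by
$$g_\ep=f_\ep^2\,g,\qquad f_\ep=h_\ep+\delta .$$
By Proposition~\ref{prop.test},
$|D\psi_\ep-\frac n2f_\ep\psi_\ep|\leq(C+\frac n2\delta)\,h_\ep^{(n-1)/2}$. We
apply Lemma~\ref{lem.weyl} with $\lambda=n/2$, using $f_\ep\geq h_\ep$ on its
left side and $f_\ep\geq\delta$ on its right side. This gives
\begin{equation}\label{eq.dist}
\dist\Big(\frac n2,\Spec D_{g_\ep}\Big)^2\int_M|\chi|^2\,h_\ep^n\,dv_g
  \leq\frac{(C+\frac n2\delta)^2}{\delta}\int_Mh_\ep^{n-1}\,dv_g .
\end{equation}
By Lemma~\ref{lem.int}, as $\ep\to0$ the integral on the left tends to
$\omega_n$ and the integral on the right tends to $0$. Hence $D_{g_\ep}$ has an
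eigenvalue tending to $n/2$. It is positive for small $\ep$, so
$$\limsup_{\ep\to0}\lambda_1^+(g_\ep)\leq\frac n2 .$$
On the other hand, Minkowski's inequality and Lemma~\ref{lem.int} give
$$\limsup_{\ep\to0}\Vol(M,g_\ep)^{1/n}
  =\limsup_{\ep\to0}\|h_\ep+\delta\|_{L^n(M,g)}
  \leq\omega_n^{1/n}+\delta\Vol(M,g)^{1/n}.$$
Multiplying these two bounds and then letting $\delta\to0$, we conclude that
\begin{equation}\label{eq.upper}
\lamin(M,g,\sigma)\leq\frac n2\,\omega_n^{1/n}.
\end{equation}

\subsection{The value on the sphere}
It remains to recall why the right side of \eqref{eq.upper} equals
$\lamin(\mS^n)$. Let $\lambda$ be a Dirac eigenvalue of a metric $\tilde g$
conformal to the round one. If $n=2$, B\"ar's inequality \cite{baer:92} states
that $\lambda^2\Vol(\mS^2,\tilde g)\geq4\pi=\omega_2$. If $n\geq3$, Hijazi's
inequality \cite{hijazi:86,hijazi:91} states that
$$\lambda^2\,\Vol(\mS^n,\tilde g)^{2/n}\geq\frac n{4(n-1)}\,Y(\mS^n),$$
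where $Y(\mS^n)=n(n-1)\,\omega_n^{2/n}$ is the Yamabe constant of the round
sphere \cite{aubin:76}. In both cases $\lamin(\mS^n)\geq\frac n2\omega_n^{1/n}$.
The reverse inequality is \eqref{eq.upper} for $M=\mS^n$. This completes the
proof of Theorem~\ref{main}.\qed

\begin{rem}
The constant $\delta$ is the reason why surfaces need no separate treatment. Had
we used only $f_\ep\geq h_\ep$, the integral on the right of \eqref{eq.dist}
would be $\int_{\supp\chi}h_\ep^{n-2}\,dv_g$, which tends to $0$ for $n\geq3$
but not for $n=2$. The bound $f_\ep\geq\delta$ gains one power of $h_\ep$, at an
arbitrarily small cost in volume. Harmonic spinors do not interfere, because
\eqref{eq.dist} locates an eigenvalue near $n/2$ instead of merely bounding one
from above.
\end{rem}

\begin{rem}
The facts listed in Section~\ref{sec.criterion} remain true if Clifford
multiplication, and with it the Dirac operator, changes sign. Replacing $\ep-X$
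by $\ep+X$ therefore shows that the same metrics $g_\ep$ also have an eigenvalue
tending to $-n/2$. This recovers the corresponding bound for the largest
negative eigenvalue, stated in \cite{ahm:04}.
\end{rem}

\end{document}
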